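\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{rmk}[tm]{Remark}

\newcommand\rat{\mathbb Q}
\newcommand\comp{\mathbb C}
\newcommand\Per{\mathscr P}
\newcommand\Wt{\mathscr W}
\newcommand\hW{{}_{\frac12}\mathscr W}
\newcommand\Sg{\mathfrak S}
\newcommand\pt{{}^{\mathfrak p}\tau}
\newenvironment{pf}{\noindent{\em Proof.}\ }{\hspace*{\fill}$\Box$\par\medskip}

\title{The exchange of perverse and weight filtrations for Hilbert schemes of points: a proof by supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Cataldo, Hausel and Migliorini that matches the perverse Leray filtration for the Hilbert scheme of $n$ points on the cotangent bundle of an elliptic curve with the halved weight filtration for the Hilbert scheme of $n$ points on $\comp^*\times\comp^*$. No direct image complex is decomposed or computed. The perversity of a class is read off from the locus in the base over which the class is nonzero.
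\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main result}

The rational cohomology of a complex variety carries Deligne's weight filtration $\Wt$. A proper map to another variety puts a second filtration on it, the perverse Leray filtration $\Per$. De Cataldo, Hausel and Migliorini \cite{A1,exchange} found pairs of varieties with isomorphic cohomology such that $\Per$ on one corresponds to $\Wt$ on the other. This paper concerns the pair studied in \cite{exchange}.

Let $E$ be an elliptic curve, and set $X:=T^{\vee}E\simeq E\times\comp$ and $Y:=\comp^*\times\comp^*$. The projection $X\to\comp$ induces a proper map $h:X^{[n]}\to\comp^{(n)}$ from the Hilbert scheme of $n$ points to the symmetric product. A diffeomorphism $Y\simeq X$ induces an isomorphism $\phi^{[n]}:H^*(X^{[n]},\rat)\simeq H^*(Y^{[n]},\rat)$, recalled in \S\ref{phi}. Our aim is to reprove \cite[Theorem 4.1.1]{exchange}, which is Theorem \ref{main} below: for all $n$ and $p$,
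\[
\phi^{[n]}\left(\Per_{X^{[n]},p}\right)=\Wt_{Y^{[n]},2p}=\Wt_{Y^{[n]},2p+1}.
\]

The map $\phi^{[n]}$ is defined by means of the classical decomposition of the cohomology of a Hilbert scheme into summands $H_\nu$ indexed by the partitions $\nu$ of $n$ (Theorem \ref{basis}). The weights of these summands are evident, so the problem is to find $\Per$. We do this with two observations.
\begin{enumerate}
\item By the definition of the perverse $t$-structure, a class that vanishes away from a small subvariety of the base has small perversity, and a class that is nonzero near every point of a large subvariety has large perversity (Lemma \ref{bounds}).
\item A nonzero class in $H_\nu$ vanishes away from the closure of the stratum of type $\nu$ in $\comp^{(n)}$, and it is nonzero near every point of that stratum (Lemma \ref{support}).
\end{enumerate}
The two bounds therefore agree, and this determines $\Per$.

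The proof in \cite{exchange} starts from the decomposition theorem for the Hilbert--Chow map, as an isomorphism in the derived category. It pushes this isomorphism down to $\comp^{(n)}$, splits each term by taking invariants of direct images, recognizes the pieces as shifted intersection complexes, and computes their cohomology. None of these steps occurs here, and we use neither the relative hard Lefschetz theorem nor general linear sections. We do cite Theorem \ref{basis}, without which $\phi^{[n]}$ is not defined. It is a statement on global cohomology that involves neither $h$ nor perverse sheaves, and it is the only fact on the cohomology of Hilbert schemes that we use.

Zhang \cite{zhang} extended the method of \cite{exchange} to arbitrary fibered surfaces, and his computation is used in \cite{shenzhang}. Felisetti and Mauri \cite{fm} interpret the theorem as the genus one case of the $P=W$ conjecture for symplectic resolutions, and refer to \cite{exchange} for its proof. Closest to our argument is a remark in \cite[\S4.1]{exchange}. It suggests, without details, combining the description of $\Per$ by general flags \cite{flags} with the dimensions of the strata of $\comp^{(n)}$. \v Zivanovi\'c \cite{ziv} has carried out such a computation in the top degree $2n$, for the basis of upward flows, by intersecting with fibers over the strata and using symmetric functions. The idea of testing classes over the strata thus belongs to these works. What we add is that the flag theorem can be replaced by the definition of the $t$-structure, and that the test can be made in all degrees without computing any intersection number. The short weight computation of \S\ref{weights} is the one in \cite{exchange}.

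\subsection{Notation}\label{notation}

Varieties are complex and may be reducible, open sets are open in the classical topology, and (co)homology has rational coefficients. We set $\dim\emptyset=-\infty$.

Let $K$ be a bounded constructible complex on a variety $B$. For every integer $k$ there is the truncation triangle
\[
\pt_{\le k}K\longrightarrow K\longrightarrow \pt_{>k}K\stackrel{+1}{\longrightarrow}
\]
for the middle perversity. We need only the support and cosupport conditions that define this $t$-structure (\cite[\S2]{bbd}, \cite[Chapter X]{ks}), in the following form:
\begin{gather}
\dim\operatorname{supp}\mathcal H^d(\pt_{\le k}K)\le k-d, \label{supp}\\
H^d_T(B,\pt_{>k}K)=0\quad\text{for every closed subvariety $T$ with }\dim T\le k-d. \label{cosupp}
\end{gather}
The second is the global form of the fact that, for $i:T\to B$ the inclusion, the complex $i^!\,\pt_{>k}K$ has no cohomology sheaves in degrees $\le k-\dim T$.

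Let $A$ and $M$ be complex manifolds, and let $Z\subseteq A\times M$ be a closed analytic subset of pure dimension, proper over $M$. It defines a map
\[
Z_*:H^*(A)\longrightarrow H^{BM}_*(M)\simeq H^*(M),\qquad
u\longmapsto {\rm pr}_{2*}\left({\rm pr}_1^*u\cap[Z]\right).
\]
This construction commutes with restriction to open subsets of $M$. It takes disjoint unions to sums and products to tensor products.

\section{The cohomology of $S^{[n]}$ and the map $\phi^{[n]}$}

\subsection{The summands $H^*_\nu(S^{[n]})$}

Let $S$ be a connected nonsingular quasi-projective surface. Its Hilbert scheme $S^{[n]}$ is nonsingular of dimension $2n$, and we write $\pi:S^{[n]}\to S^{(n)}$ for the Hilbert--Chow map. Given a partition $\nu=(\nu_1,\ldots,\nu_l)$ of $n$, of length $l=l(\nu)$, let $\Sg_\nu\subseteq\Sg_l$ be the group of permutations $\sigma$ with $\nu_{\sigma(i)}=\nu_i$ for all $i$. The variety
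\[
Z_\nu:=\left\{(x_1,\ldots,x_l,\xi)\in S^l\times S^{[n]}\ :\ \pi(\xi)=\nu_1x_1+\cdots+\nu_lx_l\right\}
\]
is finite over $S^{[n]}$ and irreducible of dimension $n+l$; see \cite[\S2]{chow}. For the partition of $m$ with a single part we write $Z_m\subseteq S\times S^{[m]}$. Set
\[
\gamma_S^{(\nu)}:=\frac{1}{|\Sg_\nu|}\,(Z_\nu)_*\ :\ H^{d-2(n-l)}(S^l)^{\Sg_\nu}\longrightarrow H^d(S^{[n]}),
\]
and denote the image by $H^d_\nu(S^{[n]})$. This is the map induced by the correspondence $Z_\nu/\Sg_\nu$ from $S^l/\Sg_\nu$ to $S^{[n]}$, which is how it appears in \cite{exchange}.

The following classical result goes back to G\"ottsche--Soergel \cite{gs}, Nakajima \cite{nak} and Grojnowski \cite{groj}. The formulation by the correspondences $Z_\nu$ is due to de Cataldo and Migliorini \cite{douady,chow,semismall}.

\begin{tm}\label{basis}
For all $n$ and $d$, the map
\[
\gamma_S^{[n]}:=\sum_\nu\gamma_S^{(\nu)}\ :\ \bigoplus_\nu H^{d-2(n-l(\nu))}\big(S^{l(\nu)}\big)^{\Sg_\nu}\otimes\rat(l(\nu)-n)\longrightarrow H^d(S^{[n]})
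\]
is an isomorphism of mixed Hodge structures.
\end{tm}

In particular $H^d(S^{[n]})=\bigoplus_\nu H^d_\nu(S^{[n]})$, and $(Z_m)_*:H^*(S)\to H^*(S^{[m]})$ is injective for every $m\ge1$.

\subsection{The map $\phi^{[n]}$ attached to $\phi:H^*(X)\simeq H^*(Y)$}\label{phi}

From now on $X=E\times\comp$ and $Y=\comp^*\times\comp^*$. Both are diffeomorphic to $S^1\times S^1\times\mathbb R^2$. Let $\phi:H^*(X)\to H^*(Y)$ be any isomorphism of graded vector spaces, for instance the pull-back by a diffeomorphism. The isomorphism $\phi^{\otimes l}:H^*(X^l)\to H^*(Y^l)$ is $\Sg_l$-equivariant, so it restricts to an isomorphism $\phi^{(\nu)}$ between the $\Sg_\nu$-invariants. Following \cite[\S2.3]{exchange}, define
\[
\phi^{[n]}:=\gamma_Y^{[n]}\circ\Big(\bigoplus_\nu\phi^{(\nu)}\Big)\circ\big(\gamma_X^{[n]}\big)^{-1}.
\]
By construction,
\begin{equation}\label{match}
\phi^{[n]}\big(H^d_\nu(X^{[n]})\big)=H^d_\nu(Y^{[n]}).
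\end{equation}

\section{The filtrations $\hW_{Y^{[n]}}$ and $\Per_{X^{[n]}}$}

\subsection{The weights of $H^*(Y^{[n]})$}\label{weights}

The halved weight filtration is defined by $\hW_p:=\Wt_{2p}$.

\begin{pr}\label{W}
The summand $H^d_\nu(Y^{[n]})$ is pure of type $(q,q)$, where $q=d-n+l(\nu)$. Hence
\[
\Wt_{2p}H^d(Y^{[n]})=\Wt_{2p+1}H^d(Y^{[n]})=\bigoplus_{l(\nu)\le n+p-d}H^d_\nu(Y^{[n]}).
\]
\end{pr}

\begin{pf}
The group $H^1(\comp^*)$ has type $(1,1)$, so $H^j(Y^l)$ has type $(j,j)$ by the K\"unneth formula. In Theorem \ref{basis} we have $j=d-2(n-l)$, and the Tate twist adds $(n-l,n-l)$.
\end{pf}

\subsection{Two bounds on the perversity of a class}

Let $B:=\comp^{(n)}$, let $h:X^{[n]}\to X^{(n)}\to B$ be the composition of $\pi$ with the map induced by $X\to\comp$, and set $K:=Rh_*\rat$. For $V\subseteq B$ open we have $H^d(V,K)=H^d(h^{-1}(V))$. With the normalization of \cite[\S3.3]{exchange}, the perverse Leray filtration is
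\[
\Per_pH^d(X^{[n]}):={\rm Im}\left\{H^d(B,\pt_{\le n+p}K)\longrightarrow H^d(B,K)\right\}.
\]
We say that a class on $X^{[n]}$ {\em vanishes over} $V$ if its restriction to $h^{-1}(V)$ is zero. It {\em vanishes near} $b\in B$ if it vanishes over some open neighborhood of $b$.

The next lemma is formal and uses nothing about Hilbert schemes.

\begin{lm}\label{bounds}
Let $a\in H^d(X^{[n]})$.
\begin{enumerate}
\item[\rm(i)] If $a$ vanishes over $B\setminus T$, where $T$ is a closed subvariety of dimension at most $n+p-d$, then $a\in\Per_p$.
\item[\rm(ii)] If $a\in\Per_p$, then there is a closed subvariety $T$ of dimension at most $n+p-d$ such that $a$ vanishes near every point of $B\setminus T$.
\end{enumerate}
\end{lm}

\begin{pf}
Write $K':=\pt_{\le n+p}K$ and $K'':=\pt_{>n+p}K$.

(i) The image of $a$ in $H^d(B,K'')$ restricts to zero on $B\setminus T$. It therefore comes from $H^d_T(B,K'')$, which is zero by (\ref{cosupp}). So $a$ comes from $H^d(B,K')$.

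(ii) Lift $a$ to $a'\in H^d(B,K')$, and let $T$ be the closed support of $\mathcal H^d(K')$. It has dimension at most $n+p-d$ by (\ref{supp}). For $b\notin T$ we have $\varinjlim_{V\ni b}H^d(V,K')=\mathcal H^d(K')_b=0$. So $a'$, and with it $a$, restricts to zero on a neighborhood of $b$.
\end{pf}

\subsection{The support of a class in $H^*_\nu(X^{[n]})$}

Let $B_\nu\subseteq B$ be the stratum of cycles $\nu_1t_1+\cdots+\nu_lt_l$ with the $t_i\in\comp$ distinct. It has dimension $l(\nu)$, and its closure $\overline{B}_\nu$ is obtained by allowing the $t_i$ to coincide. Counting the distinct points of a cycle gives
\begin{equation}\label{strata}
B_\nu\cap\overline B_\mu=\emptyset\qquad\text{if $\mu\ne\nu$ and $l(\mu)\le l(\nu)$.}
\end{equation}

The proof of the next lemma uses the standard product structure of the Hilbert scheme over disjoint open sets; see for example \cite{douady}.

\begin{lm}\label{support}
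Let $a\in H^d_\nu(X^{[n]})$ be nonzero.
\begin{enumerate}
\item[\rm(i)] The class $a$ vanishes over $B\setminus\overline B_\nu$.
\item[\rm(ii)] The class $a$ does not vanish near any point of $B_\nu$.
\end{enumerate}
\end{lm}

\begin{pf}
Part (i) holds because $Z_\nu$ lies over $\overline B_\nu$.

For (ii), write $a=\gamma_X^{(\nu)}(u)$ with $0\ne u\in H^*(X^l)^{\Sg_\nu}$, and let $b=\sum\nu_it_i\in B_\nu$. Choose disjoint open discs $D_i$ centered at the $t_i$, and let $V\subseteq B$ be the set of cycles having degree $\nu_i$ in $D_i$ for each $i$. Such sets form a basis of neighborhoods of $b$, so it is enough to show that $a$ is nonzero on $U:=h^{-1}(V)$. Splitting a subscheme into its parts over the discs identifies $U$ with an open subset of a product of Hilbert schemes:
\[
U=\prod_i\,(E\times D_i)^{[\nu_i]}\ \subseteq\ M:=\prod_iX^{[\nu_i]}.
\]

Let $(x_1,\ldots,x_l,\xi)\in Z_\nu$ with $\xi\in U$. Each of the $l$ disjoint sets $E\times D_i$ contains some $x_j$. It thus contains exactly one, and for that one $\nu_j=\nu_i$. So, over $U$, the correspondence $Z_\nu$ is the disjoint union of the $\Sg_\nu$-translates of $Z_{\nu_1}\times\cdots\times Z_{\nu_l}\subseteq X^l\times M$. Since $u$ is invariant, all the translates act on it in the same way, and we get
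\[
a|_U=c|_U,\qquad\text{where}\quad c:=\big((Z_{\nu_1})_*\otimes\cdots\otimes(Z_{\nu_l})_*\big)(u)\in H^*(M).
\]
A tensor product of injective linear maps is injective, so $c\ne0$. Choose a compact cycle in $M$ on which $c$ is nonzero. Shrinking $\comp$ towards $t_i$ by homotheties, in the $i$-th factor for each $i$, is an isotopy of $M$ that moves this cycle into $U$. Hence $c|_U\ne0$.
\end{pf}

\subsection{The filtration $\Per_{X^{[n]}}$ in terms of partitions}

\begin{pr}\label{P}
For all $p$ and $d$,
\[
\Per_pH^d(X^{[n]})=\bigoplus_{l(\nu)\le n+p-d}H^d_\nu(X^{[n]}).
\]
\end{pr}

\begin{pf}
The inclusion $\supseteq$ follows from Lemmas \ref{support}(i) and \ref{bounds}(i), with $T=\overline B_\nu$.

Conversely, let $0\ne a\in\Per_pH^d(X^{[n]})$. Write $a=\sum_\mu a_\mu$ with $a_\mu\in H^d_\mu(X^{[n]})$, and choose $\nu$ of maximal length such that $a_\nu\ne0$. Let $b\in B_\nu$. By (\ref{strata}) and Lemma \ref{support}, every $a_\mu$ with $\mu\ne\nu$ vanishes near $b$, while $a_\nu$ does not. So $a$ does not vanish near $b$. The subvariety $T$ of Lemma \ref{bounds}(ii) must then contain $B_\nu$, whence $l(\nu)\le n+p-d$.
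\end{pf}

\section{The main result and a consequence}

\subsection{The identity $\Per_{X^{[n]}}=\hW_{Y^{[n]}}$}

\begin{tm}[de Cataldo--Hausel--Migliorini]\label{main}
Let $n\ge0$, and let $\phi:H^*(X)\to H^*(Y)$ be any isomorphism of graded vector spaces, for example the one induced by a diffeomorphism $Y\simeq X$. Then
\[
\phi^{[n]}\left(\Per_{X^{[n]}}\right)=\hW_{Y^{[n]}}.
\]
\end{tm}

\begin{pf}
By (\ref{match}), the map $\phi^{[n]}$ carries the direct sum in Proposition \ref{P} onto the direct sum in Proposition \ref{W}.
\end{pf}

The refinement noted in \cite[\S4.1]{exchange} follows as well. The subspaces $\bigoplus_{l(\nu)=n+p-d}H^d_\nu(X^{[n]})$ split $\Per$, and $\phi^{[n]}$ sends the $p$-th one onto the part of type $(p,p)$ of $H^d(Y^{[n]})$.

\subsection{Reading the weight on the fibers of $h$}

The proof shows that the weight of $\phi^{[n]}(a)$ can be found by restricting $a$ to individual fibers.

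\begin{cor}
Let $0\ne a\in H^d(X^{[n]})$. Then $a$ is nonzero on some fiber of $h$. Let $l(a)$ be the largest number of distinct points in a cycle $b\in\comp^{(n)}$ such that $a|_{h^{-1}(b)}\ne0$. Then
\[
a\in\Per_p\quad\Longleftrightarrow\quad d-n+l(a)\le p\quad\Longleftrightarrow\quad\phi^{[n]}(a)\in\Wt_{2p}.
\]
\end{cor}

\begin{pf}
Since $h$ is proper, $a$ vanishes near $b$ if and only if $a|_{h^{-1}(b)}=0$. Let $\nu$ be of maximal length with $a_\nu\neq0$. As in the proof of Proposition \ref{P}, the class $a$ is nonzero on the fibers over $B_\nu$. By Lemma \ref{support}(i), it is zero on the fiber over any cycle with more than $l(\nu)$ distinct points. So $l(a)=l(\nu)$, and Proposition \ref{P} and Theorem \ref{main} apply.
\end{pf}

\begin{rmk}{\rm
The genus of $E$ plays no role in Proposition \ref{P}. The same proof computes the perverse Leray filtration of $(C\times\comp)^{[n]}\to\comp^{(n)}$ for every connected nonsingular projective curve $C$. This is the setting of \cite{ziv}, and a special case of that of \cite{zhang}.}
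\end{rmk}

\begin{thebibliography}{99}

\bibitem{bbd} A.A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{A1} M.A. de Cataldo, T. Hausel, L. Migliorini, Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$, Ann. of Math. 175 (2012), 1329--1407.

\bibitem{exchange} M.A. de Cataldo, T. Hausel, L. Migliorini, Exchange between perverse and weight filtration for the Hilbert schemes of points of two surfaces, J. Singul. 7 (2013), 23--38; arXiv:1012.2583.

\bibitem{douady} M.A. de Cataldo, L. Migliorini, The Douady space of a complex surface, Adv. Math. 151 (2000), 283--312.

\bibitem{chow} M.A. de Cataldo, L. Migliorini, The Chow groups and the motive of the Hilbert scheme of points on a surface, J. Algebra 251 (2002), 824--848.

\bibitem{semismall} M.A. de Cataldo, L. Migliorini, The Chow motive of semismall resolutions, Math. Res. Lett. 11 (2004), 151--170.

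\bibitem{flags} M.A. de Cataldo, L. Migliorini, The perverse filtration and the Lefschetz hyperplane theorem, Ann. of Math. 171 (2010), 2089--2113.

\bibitem{fm} C. Felisetti, M. Mauri, P=W conjectures for character varieties with symplectic resolution, arXiv:2006.08752.

\bibitem{gs} L. G\"ottsche, W. Soergel, Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces, Math. Ann. 296 (1993), 235--245.

\bibitem{groj} I. Grojnowski, Instantons and affine algebras I: the Hilbert scheme and vertex operators, Math. Res. Lett. 3 (1996), 275--291.

\bibitem{ks} M. Kashiwara, P. Schapira, {\em Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{nak} H. Nakajima, {\em Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, Amer. Math. Soc., 1999.

\bibitem{shenzhang} J. Shen, Z. Zhang, Perverse filtrations, Hilbert schemes, and the $P=W$ conjecture for parabolic Higgs bundles, arXiv:1810.05330.

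\bibitem{zhang} Z. Zhang, Multiplicativity of perverse filtration for Hilbert schemes of fibered surfaces, Adv. Math. 312 (2017), 636--679; arXiv:1512.04643.

\bibitem{ziv} F. \v Zivanovi\'c, Perverse filtration on Hilbert schemes via upward flow, arXiv:2606.06449.

\end{thebibliography}

\end{document}
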